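\documentclass[aps,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Large Excess of Tau events at FASER$\nu$ from invisible $K_S$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $\pi^+\to\mu^+\nu_\tau$ and $\pi^+\to\mu^+\bar\nu_\tau$, with branching ratios up to $2.4\times10^{-3}$, have been proposed as sources of a $\tau$ excess at the forward LHC detectors. We show that muon polarization data limit the second mode to $4.6\times10^{-4}$, and we estimate a similar limit on the first from CHORUS. We then build a renormalizable model with a much larger excess. In it, $K_S$ decays to two scalars, which decay to tau neutrinos. We derive a lower bound on the excess in terms of the $\nu_e$ events from neutral kaons, valid for any kaon spectrum and any detector shape. With inputs estimated from published fluxes, a branching ratio of $10^{-4}$ adds at least about 30 tau neutrino interactions at FASER$\nu$ during run III. The Standard Model predicts 28, while the pion models add at most 11 at the old limit and about 2 at the new ones. Run III can probe this $K_S$ decay down to $4\times10^{-5}$, twenty times below the direct limit.
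\end{abstract}

\maketitle

\section{Introduction}

Very few Charged Current (CC) interactions of tau neutrinos have been identified one by one, most of them by DONuT \cite{DONUT} and OPERA \cite{OPERA}. The forward LHC detectors will enlarge this sample. For 250~fb$^{-1}$ in run III, the Standard Model (SM) predicts 28 CC interactions of $\nu_\tau+\bar\nu_\tau$ at FASER$\nu$, next to 8500 of $\nu_\mu+\bar\nu_\mu$ \cite{FASER}. Even a rare decay of a light meson into $\nu_\tau$ can compete with so small a rate.

Ansarifard and Farzan \cite{AF} built three models for such an excess. Their largest signals come from $\pi^+\to\mu^+\nu_\tau$ and $\pi^+\to\mu^+\bar\nu_\tau$ at the lepton universality limit, $Br=2.4\times10^{-3}$. For the above exposure, this amounts to at most 11 interactions. They found that run III cannot improve the limit, while FASER$\nu$2 can reach $4\times10^{-4}$. Related interactions have been studied in effective field theory \cite{Falkowski,KMT,Kopp}. The recent survey \cite{BS} gives no stronger limit on these two modes.

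In this paper, we obtain three results.
\begin{enumerate}
\item Existing data imply $Br(\pi^+\to\mu^+\bar\nu_\tau)<4.6\times10^{-4}$. Under one assumption on the CHORUS efficiency, they imply a similar limit on $\pi^+\to\mu^+\nu_\tau$.
\item A renormalizable model for $K_S\to XX^*\to\bar\nu_\tau\bar\nu_\tau\nu_\tau\nu_\tau$ can double the $\tau$ rate at FASER$\nu$.
\item The size of this excess obeys a lower bound, Eq.~(\ref{main}), that holds for any model of kaon production.
\end{enumerate}

The $K_S$ is a good source because of its lifetime. At the LHC it usually decays in the vacuum pipe, whereas most charged pions and kaons are absorbed first. In a beam dump it is absorbed too. In a conventional neutrino beam it gains nothing from the focusing horn or the long decay tunnel.

Two ingredients of the model are known. Two-body decays of neutral kaons to dark particles, which escape the $K^+\to\pi^++{\rm invisible}$ searches, were proposed in \cite{FG,HKP}. Scalars carrying lepton number were studied in \cite{Berryman}. A $\nu_\tau$ excess can also come from a light vector boson \cite{Kling,Dev}. When such a boson couples to quarks, it alters oscillations in matter and is produced promptly in beam dumps, and our model avoids both effects. To our knowledge, $K_S$ decay has not been considered as a source of $\nu_\tau$.

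Sect.~\ref{models} gives the new bounds on the pion modes and introduces the $K_S$ model. In sect.~\ref{yield}, we derive the number and the spectrum of the $\tau$ events. Sect.~\ref{exps} collects the inputs for FASER$\nu$ and estimates the signals at NOMAD and DONuT. The forecasts are in sect.~\ref{sign} and a summary is in sect.~\ref{summary}. All calculations are analytic. Masses, lifetimes and SM branching ratios are taken from \cite{PDG}.

\section{The models\label{models}}

\subsection{New bounds on $\pi^+\to\mu^+\bar\nu_\tau$ and $\pi^+\to\mu^+\nu_\tau$}

Since the pion has no spin, the muon and the neutrino from its decay have equal helicities. As noted in \cite{AF}, the muon polarization is therefore insensitive to $\pi^+\to\mu^+\nu_\tau$. The lepton number violating mode is different. The $\bar\nu_\tau$ has positive helicity, so the muon has its usual momentum but reversed spin. This final state does not interfere with the standard one, so the degree of polarization is
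\begin{equation}
P_\mu=1-2\,Br(\pi^+\to\mu^+\bar\nu_\tau).
\end{equation}
At the endpoint of the positron spectrum, the muon decay rate is proportional to $1+P_\mu(\xi\delta/\rho)\cos\theta$, where $\rho$, $\delta$ and $\xi$ are the Michel parameters. Positivity of the rate for a fully polarized muon requires $|\xi\delta/\rho|\le1$. The TWIST collaboration finds $P_\mu\xi\delta/\rho>0.99909$ at 90\% C.L. \cite{TWIST}. Hence
\begin{equation}
Br(\pi^+\to\mu^+\bar\nu_\tau)<4.6\times10^{-4}.\label{twist}
\end{equation}
This is five times stronger than the universality limit, whatever the mediator. It is the classic test of the neutrino helicity \cite{Fetscher}, applied to a new mode.

The TWIST limit comes from a global fit with a physical boundary, so we check it against the direct measurement, $P_\mu\xi=1.0008^{+0.0017}_{-0.0007}$ \cite{Bueno}. In the model of \cite{AF}, $\xi=1$. A Gaussian error of $0.0007$ and a flat prior on $Br\ge0$ then give $Br<3.8\times10^{-4}$, consistent with Eq.~(\ref{twist}).

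The mode $\pi^+\to\mu^+\nu_\tau$ is probed by $\nu_\tau$ appearance searches, as is well known for CC non-standard interactions \cite{Biggio}. Ref.~\cite{AF} argues that the kinematic cuts of NOMAD remove the events from pion neutrinos. CHORUS, however, searched for the $\tau$ decay vertex in emulsion in the same beam, and found $P(\nu_\mu\to\nu_\tau)<2.2\times10^{-4}$ \cite{CHORUS}.

Pions supply 90.4\% of the $\nu_\mu$ in that beam, with a mean energy of 19.1~GeV against 24.3~GeV overall \cite{NOMADflux}. They thus give 71\% of the $\nu_\mu$ CC events. The ratio $\sigma_\tau/\sigma_\mu$ is below one and averages to about 0.5 in this beam. For a universal conversion, the other parents would then give at most $0.29/0.5=58\%$ of the $\nu_\tau$ interactions. If the CHORUS efficiency for pion neutrinos is not below its average efficiency, we obtain
\begin{equation}
Br(\pi^+\to\mu^+\nu_\tau)\lesssim\frac{2.2\times10^{-4}}{0.42}\simeq5\times10^{-4}.\label{chorus}
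\end{equation}
We have not verified this condition, so Eq.~(\ref{chorus}) is less firm than Eq.~(\ref{twist}). The rest of the paper uses both only for comparison.

\subsection{A model for $K_S\to\bar\nu_\tau\bar\nu_\tau\nu_\tau\nu_\tau$}

We add three fields to the SM:
\begin{itemize}
\item a scalar doublet $\Phi$ of mass $M$, with the hypercharge of the Higgs doublet $H$;
\item a complex singlet scalar $X$ of mass $m_X$ and tau lepton number $-2$;
\item a Dirac singlet fermion $N$ of mass $M_N$ and tau lepton number $+1$.
\end{itemize}
Their interactions are
\begin{equation}
-\mathcal L=\lambda\,\bar s_R\Phi^\dagger Q_d+\kappa\,\Phi^\dagger H\,|X|^2+y_N\bar L_\tau\tilde HN_R+\frac y2\,X\,N_L^TCN_L+{\rm H.c.},\label{L}
\end{equation}
where $Q_d$ is the quark doublet containing the mass eigenstate $d_L$.

As in \cite{AF}, an approximate global $U(1)$ selects the couplings of the new doublet. We give $\Phi$ charge $+1$ and $s_R$ charge $-1$. This symmetry forbids Yukawa couplings of $\Phi$ to the other right-handed fermions, as well as $\Phi^\dagger H$ and $(\Phi^\dagger H)^2$. It is broken only by the strange quark mass and by $\kappa$, both of which are small. We take $\lambda\kappa$ real and the $|H|^2|X|^2$ coupling negligible. Neutrino masses can be added separately and play no role here.

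Integrating out $\Phi$ gives
\begin{equation}
\mathcal L_{\rm eff}=c\,(\bar s_Rd_L+\bar d_Ls_R)|X|^2,\qquad c=\eta\,\frac{\lambda\kappa v}{\sqrt2M^2},
\end{equation}
where $v=246$~GeV and $\eta\simeq2$ accounts for QCD running from 1~TeV to 2~GeV. The $K^0\to XX^*$ amplitude has modulus $cf_Km_K^2/[2(m_s+m_d)]$. An $S$-wave $XX^*$ pair is CP even. For real $c$, the $K^0$ and $\bar K^0$ amplitudes therefore add for the CP even kaon and cancel for the CP odd one, so
\begin{equation}
\Gamma(K_S\to XX^*)=\frac{c^2f_K^2m_K^3\,\beta}{32\pi(m_s+m_d)^2},\qquad\beta=\sqrt{1-\frac{4m_X^2}{m_K^2}}.
\end{equation}
With $f_K=155.7$~MeV and $m_s+m_d=98$~MeV,
\begin{equation}
\mathcal B\equiv Br(K_S\to XX^*)=1.0\times10^{-4}\left(\frac{c}{2\times10^{-8}~{\rm GeV}^{-1}}\right)^2\frac{\beta}{0.6}.
\end{equation}

The $y_N$ term mixes $\nu_\tau$ with $N_L$ by an angle $\vartheta\simeq y_Nv/(\sqrt2M_N)$. The light state then couples to $X$ with strength $g=y\vartheta^2$. The only relevant decays are $X\to\bar\nu_\tau\bar\nu_\tau$ and $X^*\to\nu_\tau\nu_\tau$, with width $\Gamma_X=g^2m_X/32\pi$. Our benchmark is
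\begin{equation}
\begin{gathered}
m_X=200~{\rm MeV},\quad M=1~{\rm TeV},\quad\lambda=10^{-2},\quad\kappa=5.7\times10^{-3},\\
M_N=5~{\rm GeV},\quad\vartheta^2=5\times10^{-4},\quad y=0.4 .
\end{gathered}\label{bench}
\end{equation}
It gives $\mathcal B=10^{-4}$ and $g=2\times10^{-4}$. An $X$ with an energy of 1~TeV then travels about 1~cm, so the four neutrinos effectively come from the kaon decay point.

\subsection{Bounds on the model}

{\it Decays with missing energy.} We require
\begin{equation}
182~{\rm MeV}<m_X<248~{\rm MeV}.
\end{equation}
In this range $K_S\to XX^*$ is open, while $2m_X$ exceeds $m_{K^0}-m_{\pi^0}=362.6$~MeV. All $K\to\pi XX^*$ decays are then closed. So are the $\Delta S=1$ hyperon decays to $XX^*$, for which the largest mass difference is $m_{\Omega^-}-m_{\Xi^-}=351$~MeV. Lepton number forbids the emission of a single $X$.

One of the scalars can still be virtual, giving $K\to\pi X\nu\nu$. The $K\to\pi XX^*$ amplitude is $\mathcal A=cf_0(m_K^2-m_\pi^2)/[2(m_s-m_d)]$, where the scalar form factor $f_0$ is close to one, so $|\mathcal A|<1.5\,c$~GeV. We bound the three-body phase space by its massless value and count both choices of the virtual scalar:
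\begin{equation}
\Gamma\le2\,\frac{|\mathcal A|^2m_K}{512\pi^3}\int_0^{(m_K-m_\pi-m_X)^2}\frac{dq^2}{32\pi^2}\,\frac{g^2q^2}{(m_X^2-q^2)^2}.
\end{equation}
At the benchmark the branching ratio is below $10^{-12}$ for both $K^+$ and $K_L$. This is far below the SM rates of $K\to\pi\nu\bar\nu$.

{\it Invisible neutral kaon decays.} BESIII finds $Br(K_S\to{\rm invisible})<8.4\times10^{-4}$ \cite{BESIII}. Indirect limits of $1.1\times10^{-4}$ for $K_S$ and $6.3\times10^{-4}$ for $K_L$ were inferred in \cite{Gninenko} from the sums of the visible modes. If $c$ has a small phase $\varphi$ relative to the $K\to\pi\pi$ amplitude,
\begin{equation}
Br(K_L\to XX^*)\simeq\frac{\tau_L}{\tau_S}\,|\epsilon_K+i\varphi|^2\,\mathcal B .
\end{equation}
At the benchmark this is $3\times10^{-7}$ for $\varphi=0$ and $1.5\times10^{-4}$ for $|\varphi|=0.05$. All three limits are met.

{\it Meson mixing.} The $U(1)$ symmetry forbids $K^0$--$\bar K^0$ mixing by tree level $\Phi$ exchange. In the leading logarithm and vacuum insertion approximations, the $X$ loop shifts the $K_S$ mass by
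\begin{equation}
|\delta m|\simeq\frac{\Gamma(K_S\to XX^*)}{2\pi\beta}\ln\frac{M^2}{m_K^2}\simeq3\times10^{-18}~{\rm GeV}\simeq10^{-3}\Delta m_K .
\end{equation}
The associated shift of $\epsilon_K$ is $|\varphi\,\delta m|/(\sqrt2\Delta m_K)$, about 1\% of $\epsilon_K$ for $|\varphi|=0.05$. The $\Phi$ box for $D^0$--$\bar D^0$ mixing has coefficient $\lambda^4|V_{ud}V_{cd}|^2/(128\pi^2M^2)\simeq4\times10^{-19}$~GeV$^{-2}$, while the limit is of order $10^{-13}$~GeV$^{-2}$ \cite{INP}.

{\it The remaining sectors.} The mixing $\vartheta^2$ is below the limit from precision data \cite{Blennow}. The heavy state decays to $\bar\nu_\tau X^*$, with a visible branching ratio of order $10^{-7}$, so searches for heavy neutral leptons are insensitive to it. Since $X$ has no linear coupling to quarks or electrons, it induces no tree level matter effect. In the early universe, decays and inverse decays keep $X$ and $N$ in equilibrium, and both disappear well before neutrino decoupling. In a supernova core they are trapped. A TeV doublet with $\lambda=10^{-2}$ is far from the reach of dijet searches.

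The bounds from earlier $\nu_\tau$ searches are estimated in sect.~\ref{exps}.

\section{Number and spectrum of $\tau$ produced at forward experiments\label{yield}}

In this section, we relate the excess to the number of $\nu_e+\bar\nu_e$ CC interactions from $K_{S,L}\to\pi e\nu$. We denote these by $N_e^S$ and $N_e^L$, and their sum by $N_e^{K^0}$.

Consider a kaon of energy $E_K=\gamma m_K$. Suppose that, in a given decay mode, the neutrinos of interest carry on average a fraction $\zeta$ of $m_K$ in the rest frame. The kaon has no spin, so their inclusive distribution in that frame is isotropic. A neutrino emitted at an angle $\theta$ to the kaon in the lab has
\begin{equation}
E=\mathcal DE^*,\qquad d\Omega^*=\mathcal D^2d\Omega,\qquad\mathcal D\simeq\frac{2\gamma}{1+\gamma^2\theta^2},
\end{equation}
where the asterisk denotes the rest frame. The Doppler factor $\mathcal D$ does not depend on $E^*$, so we recover the standard beaming formula for the emitted energy,
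\begin{equation}
\frac{d\mathcal E}{d\Omega}=\frac{\zeta m_K}{4\pi}\mathcal D^3=\zeta E_K\,\frac{2\gamma^2/\pi}{(1+\gamma^2\theta^2)^3}.\label{beam}
\end{equation}
The decay mode enters only through $\zeta$.

We take the CC cross section per nucleon, averaged over neutrinos and antineutrinos, to be $\sigma_0E$. Let the detector be at a distance $L$ from the interaction point, with an arbitrary column density $n(\vec x)$. A decay at a distance $s$ then yields $\sigma_0\zeta E_K\,a(s)$ interactions, where
\begin{equation}
a(s)=\frac{2\gamma^2}{\pi(L-s)^2}\int d^2x\;n(\vec x)\left[1+\frac{\gamma^2|\vec x-\vec x_K|^2}{(L-s)^2}\right]^{-3}.\label{a}
\end{equation}
Here $\vec x_K$ is the point where the line of flight of the kaon meets the detector plane. The magnets do not bend a neutral kaon, so $\vec x_K$ does not depend on $s$.

The signal has $\zeta=1$. For $K\to\pi e\nu$ with a constant form factor, $x=2E^*/m_K$ is distributed as $x^2(1-z-x)^2/(1-x)$, with $z=m_\pi^2/m_K^2$. Its mean gives
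\begin{equation}
\zeta_e=\frac12-\frac{(1-z)^5}{5\,(1-8z+8z^3-z^4-12z^2\ln z)}=0.264 .
\end{equation}
The slope of the form factor raises this by about 2\%, so we use $\zeta_e=0.27$.

The two $K_S$ modes share the same parents, the same decay points and the same $a(s)$. The number of new $\nu_\tau+\bar\nu_\tau$ CC interactions is therefore
\begin{equation}
N_\tau=r\,\frac{\mathcal B}{\mathcal B_e\zeta_e}\,N_e^S,\qquad\mathcal B_e=Br(K_S\to\pi e\nu)=7.1\times10^{-4}.\label{NtauS}
\end{equation}
The factor $r$ corrects for the $\tau$ mass and for the small departure of the cross section from linearity.

We next bound $N_e^S$ by the better known $N_e^{K^0}$. The states $K_S$ and $K_L$ are produced with the same spectrum and have the same $\pi e\nu$ partial width.\footnote{Like the flux predictions that we use, we treat $K_S$ and $K_L$ as incoherent. Their interference cancels in the sum of the $\nu_e$ and $\bar\nu_e$ fluxes.} Fix the momentum of the kaon, and let $\ell'$ be the distance at which it is absorbed. At the LHC, $\ell'\le\ell=140$~m, the position of the neutral absorber \cite{KN}. With $\Lambda_S$ the $K_S$ decay length in the lab,
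\begin{equation}
\frac{dN_e^S}{dN_e^L}\ge\frac{\int_0^{\ell'}e^{-s/\Lambda_S}a(s)\,ds}{\int_0^{\ell'}a(s)\,ds}.
\end{equation}
This is an inequality because we have dropped the $K_L$ survival probability from the denominator.

By Eq.~(\ref{a}), $(L-s)^2a(s)$ is a non-increasing function of $s$, and so is $e^{-s/\Lambda_S}$. Chebyshev's integral inequality states that the mean of a product of two such functions is at least the product of their means. Applying it with the weight $ds/(L-s)^2$ gives
\begin{equation}
\frac{dN_e^S}{dN_e^L}\ge\frac{\int_0^{\ell'}e^{-s/\Lambda_S}(L-s)^{-2}ds}{\int_0^{\ell'}(L-s)^{-2}ds}\ge\left(1-\frac{\ell'}L\right)\frac{1-e^{-\ell'/\Lambda_S}}{\ell'/\Lambda_S}.
\end{equation}
In the last step we used $(L-s)^{-2}\ge L^{-2}$ in the numerator. Both factors on the right decrease with $\ell'$, so we may replace $\ell'$ by $\ell$:
\begin{equation}
\frac{dN_e^S}{dN_e^L}\ge q(u)\equiv\left(1-\frac\ell L\right)\frac{1-e^{-u}}u,\qquad u=\frac{\ell}{\Lambda_S}=\frac{2595~{\rm GeV}}{E_K}.
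\end{equation}

The function $q(u)$ is proportional to $\int_0^1e^{-ut}dt$, so it is convex and decreasing. Jensen's inequality then gives $N_e^S\ge q(\langle u\rangle)N_e^L$, where the average is over the $\nu_e$ interactions from $K_L$.

This average can be bounded by a property of the neutrino flux. Let $dn_\nu$ count the neutrinos from $K_L$ that cross the detector, weighted by $n(\vec x)$, and let $\bar E_\nu$ be their mean energy. For a given kaon and a given direction, the mean neutrino energy is $\mathcal D\zeta_em_K\le2\zeta_eE_K$. Since the interactions are weighted by energy,
\begin{equation}
\left\langle\frac1{E_K}\right\rangle=\frac{\int dn_\nu\,\mathcal D\zeta_em_K/E_K}{\int dn_\nu\,\mathcal D\zeta_em_K}\le\frac{2\zeta_e}{\bar E_\nu}.
\end{equation}
Combining these results with Eq.~(\ref{NtauS}) and $N_e^{K^0}=N_e^S+N_e^L$, we arrive at
\begin{equation}
N_\tau\ \ge\ r\,\frac{\mathcal B}{\mathcal B_e\zeta_e}\;\frac{q(\bar u)}{1+q(\bar u)}\;N_e^{K^0},\qquad\bar u=\frac{1400~{\rm GeV}}{\bar E_\nu}.\label{main}
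\end{equation}
Nothing has been assumed about the kaon spectrum, the apertures of the beam pipe or the shape of the detector. The bound applies equally to FASER$\nu$, SND@LHC and FASER$\nu$2.

The spectrum follows from the same kinematics. In the kaon rest frame, $E^*$ is uniform between $(1-\beta)m_K/4$ and $(1+\beta)m_K/4$. Its mean, $m_K/4$, is close to $\zeta_em_K$. The signal therefore has nearly the same energies as the $\nu_e$ from $K_S$ decay and, by Eq.~(\ref{beam}), the same transverse profile.

\section{Characteristics of FASER$\nu$ and of the previous experiments\label{exps}}

\subsection{FASER$\nu$}

FASER$\nu$ is located at $L=480$~m. Above 100~GeV, the $\nu_\tau$ cross section is at most about 20\% below that of $\nu_e$ \cite{FASER}, and the difference shrinks with energy. We take $r=0.8$. The other two inputs of Eq.~(\ref{main}) are not tabulated in the literature, so we estimate them from the published fluxes.

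For run III, light hadrons are predicted to give 1149 $\nu_e+\bar\nu_e$ and 7996 $\nu_\mu+\bar\nu_\mu$ interactions, with a spread of about 10\% among generators \cite{FASER}. Hyperons matter only for $\bar\nu_e$, where they roughly match the kaons \cite{KN}. Antineutrinos account for about a third of the kaon events, so kaons give about three quarters of the total, or 860 events.

For charged kaons, Eq.~(\ref{beam}) limits the ratio of $\nu_e$ to $\nu_\mu$ interactions to
\begin{equation}
\frac{Br(K_{e3})\,\zeta_e}{Br(K_{\mu2})\,\zeta_{\mu2}}=\frac{0.0507\times0.27}{0.636\times0.477}=0.045 .
\end{equation}
The event numbers of \cite{AF,KN} imply that pions give more than half of the $\nu_\mu$ interactions. Charged kaons thus give at most 180 $\nu_e$ events, which leaves about 680 for the neutral kaons. We use the lower value $N_e^{K^0}=570$, half of the light hadron total.

The $\nu_e$ spectra from kaons are concentrated at several hundred GeV \cite{KN,FASER}. We adopt $\bar E_\nu=300$~GeV and show the dependence on this choice in table~\ref{tabE}. The reference result is
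\begin{equation}
N_\tau\ge3.1\times10^5\,\mathcal B .\label{ref}
\end{equation}

\begin{table}[h]
\caption{The lower bound (\ref{main}) for FASER$\nu$ with 250~fb$^{-1}$, using $N_e^{K^0}=570$ and $r=0.8$.\label{tabE}}
\begin{tabular}{|l||c|c|c|c|}\hline
$\bar E_\nu$ (GeV)&100&200&300&500\\\hline
$\bar u$&14.0&7.0&4.7&2.8\\
$q/(1+q)$&0.048&0.092&0.131&0.192\\
$N_\tau$ for $\mathcal B=10^{-4}$&11&22&31&46\\\hline
\end{tabular}
\end{table}

\subsection{NOMAD, CHORUS and DONuT}

The results of this subsection are estimates based on Eq.~(\ref{beam}). They are not strict bounds.

At NOMAD, essentially every $K_S$ decays near the target. A $K_L$ decays with probability $\ell_{\rm eff}/\Lambda_L$, where $\ell_{\rm eff}$ is its effective free path and $\Lambda_L$ is its decay length. Let $F_e^L$ and $F_\mu$ be the energy fluxes of the $\nu_e$ from $K_L$ and of all the $\nu_\mu$. The signal then mimics a $\nu_\mu\to\nu_\tau$ probability
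\begin{equation}
P_{\rm eff}\simeq w\,\frac{F_e^L}{F_\mu}\,\frac{\mathcal B}{Br(K_L\to\pi e\nu)\,\zeta_e}\,\frac{\langle\Lambda_L\rangle}{\ell_{\rm eff}},
\end{equation}
where $w$ compares the $\tau$ production and selection probability for our spectrum with that for the $\nu_\mu$ spectrum. We use the following values.
\begin{itemize}
\item The beam composition \cite{NOMADflux} gives $F_e^L/F_\mu\simeq2.3\times10^{-3}$, and $Br(K_L\to\pi e\nu)=0.4055$.
\item The $\bar\nu_e$ events come mostly from $K_L$ and have a mean energy of 51.5~GeV \cite{NOMAD}. They carry a little under half of the kaon energy, so $\langle E_K\rangle\simeq120$~GeV and $\langle\Lambda_L\rangle\simeq3.7$~km.
\item The decay tunnel ends about 410~m from the target. A kaon at the typical angle of 3~mrad hits the wall about halfway, so $\ell_{\rm eff}\simeq200$~m.
\item Our neutrinos are harder than the $\nu_\mu$ beam, and we set $w=2$. At equal selection efficiency, this would remove the $\tau$ mass suppression entirely.
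\end{itemize}
These give $P_{\rm eff}\simeq0.8\,\mathcal B$. The NOMAD limit $\sin^22\theta_{\mu\tau}<3.3\times10^{-4}$ \cite{NOMAD} corresponds to $P_{\rm eff}<1.65\times10^{-4}$, so
\begin{equation}
\mathcal B\lesssim2\times10^{-4}.\label{nomad}
\end{equation}
We regard this as uncertain by up to a factor of two. The CHORUS limit is somewhat weaker. The benchmark lies at half of Eq.~(\ref{nomad}).

In the DONuT dump, $K_S$ and $K^\pm$ are absorbed after similar distances, so their decay probabilities are in the inverse ratio of their lifetimes. The $K_S$ yield is at most about half of the $K^++K^-$ yield. Relative to the $\nu_\mu$ events from kaons, the signal is then at most
\begin{equation}
\frac12\,\frac{\tau_{K^+}}{\tau_S}\,\frac{\mathcal B}{0.636\times0.477}\simeq230\,\mathcal B .
\end{equation}
Light meson decays gave about a quarter of the DONuT interactions, and standard $\nu_\tau$ gave about 5\% \cite{DONUT,DONUT2}. Even if all of the former came from kaons, the benchmark would raise the $\tau$ rate by only about 12\%. This is not detectable with nine events.

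\section{Signatures of the models in Forward Experiments\label{sign}}

Table~\ref{tabN} compares the models at a common exposure. The entries for the models of \cite{AF} are their event numbers (4.9, 4.3 and 0.027) multiplied by $(250/150)(1.1/1.2)/0.67$. This factor rescales the luminosity and the target mass and removes their detection efficiency.

\begin{table}[h]
\caption{Tau neutrino CC interactions at FASER$\nu$ with 250~fb$^{-1}$, before detection efficiency. The $K_S$ entries follow from Eq.~(\ref{ref}). The last value of $\mathcal B$ saturates Eq.~(\ref{nomad}). It satisfies the direct limit \cite{BESIII} but exceeds the indirect one \cite{Gninenko}.\label{tabN}}
\begin{tabular}{|l|l|c|}\hline
Source&Strength&Interactions\\\hline\hline
SM \cite{FASER}&&$28^{+48}_{-12}$\\\hline
$\pi^+\to\mu^+\nu_\tau$&limit of \cite{AF} / Eq.~(\ref{chorus})&11 / 2\\
$\pi^+\to\mu^+\bar\nu_\tau$&limit of \cite{AF} / Eq.~(\ref{twist})&10 / 2\\
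$\nu_e+{\rm nucleus}\to\tau+{\rm hadrons}$&limit of \cite{AF}&0.06\\\hline
$K_S\to XX^*$&$\mathcal B=10^{-4}$&$\ge31$\\
$K_S\to XX^*$&$\mathcal B=2\times10^{-4}$&$\ge62$\\\hline
\end{tabular}
\end{table}

The benchmark doubles the SM rate. Its excess is at least about three times the largest one in \cite{AF}, and more than ten times what the pion modes can give under the new limits. The emulsion sample analyzed so far contains 33 $\nu_\mu$ candidates (see \cite{Rojo}). Scaled to this sample, the benchmark adds about 0.1 events, so it has not been tested yet.

The wide range of the SM prediction comes from forward charm production, which also gives electron neutrinos. Across that range, the ratio of $\nu_\tau$ events to $\nu_e$ events from charm stays at 0.053--0.054 \cite{FASER}. Our model adds no $\nu_e$ flux, so the hardest $\nu_e$ events can calibrate the background, as proposed in \cite{KMT}. The signal is also more collimated than the neutrinos from charm, although we do not exploit this.

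For the forecast, we follow \cite{AF} and take a detection efficiency of 0.67 and a normalization uncertainty $\sigma_\eta$. With $S$ signal and $B$ background events in one bin, minimizing over the normalization gives
\begin{equation}
\chi^2=\frac{S^2}{B+\sigma_\eta^2B^2}.
\end{equation}
Table~\ref{tabS} lists the values of $\mathcal B$ at which $\chi^2=2.7$. For run IV we scale Eq.~(\ref{ref}) by the light hadron $\nu_e$ rate of \cite{FASER}, a factor of 3382/1149. The FASER$\nu$2 row is an extrapolation. It uses the background of \cite{AF} and the $S/B$ ratio of FASER$\nu$, since the two detectors cover similar angles.

\begin{table}[h]
\caption{Expected 90\% C.L. reach in $\mathcal B$. The direct limit is $8.4\times10^{-4}$ \cite{BESIII}.\label{tabS}}
\begin{tabular}{|l|c|c|c|c|}\hline
Detector&$B$&$S/\mathcal B$&$\sigma_\eta=15\%$&$\sigma_\eta=5\%$\\\hline\hline
FASER$\nu$, run III&18.8&$2.1\times10^5$&$4.1\times10^{-5}$&$3.5\times10^{-5}$\\
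FASER$\nu$, runs III and IV&79.7&$8.2\times10^5$&$3.0\times10^{-5}$&$2.0\times10^{-5}$\\
FASER$\nu$2&3403&$3.8\times10^7$&$2.2\times10^{-5}$&$8\times10^{-6}$\\\hline
\end{tabular}
\end{table}

Unlike the pion models, this model can already be probed beyond the existing bounds with the run III exposure.

\section{Summary and discussion\label{summary}}

The muon polarization measured by TWIST implies $Br(\pi^+\to\mu^+\bar\nu_\tau)<4.6\times10^{-4}$. This improves the previous limit by a factor of five and is close to the reach forecast for FASER$\nu$2 in \cite{AF}. CHORUS gives a similar limit on $\pi^+\to\mu^+\nu_\tau$, subject to an assumption on its efficiency. Under these limits, the pion modes can add only about two interactions at FASER$\nu$ in run III.

The decay $K_S\to XX^*$ allows a much larger excess. Kinematics closes $K\to\pi XX^*$, CP suppresses $K_L\to XX^*$, and lepton number forbids single $X$ emission. A branching ratio of $10^{-4}$ is then consistent with kaon data and, by our estimates, with NOMAD, CHORUS and DONuT. It doubles the $\tau$ rate at FASER$\nu$.

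The inequality (\ref{main}) holds for any kaon production model and any detector geometry. Its numerical value depends on $N_e^{K^0}$ and $\bar E_\nu$, which we have estimated from published fluxes. The NOMAD limit (\ref{nomad}) is also an estimate. Beam simulations could sharpen both.

The model has a second test. It predicts invisible $K_S$ decays at a rate within a factor of ten of the BESIII limit, with no observable excess in $K^+\to\pi^++{\rm invisible}$.

\end{document}
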